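\documentclass{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\clip}{\mathrm{clip}}

\title{A $4/3$-Approximate Strategyproof Mechanism for Locating an Obnoxious Facility on a Segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the obnoxious facility location game, agents report their positions on a segment, and each of them wants the facility to be as far away as possible.
The goal is to maximize the sum of the distances with a mechanism that gives no agent a reason to lie.
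The classical randomized mechanism for this game has approximation ratio $3/2$, and the best ratio that we know to have been reported is about $1.474$.
We give a mechanism that is strategyproof in expectation and has ratio $4/3$ for any number of agents.
We also prove that no probability distribution over deterministic strategyproof mechanisms has ratio below $42/31\approx 1.355$.
Hence, in this game, strategyproofness in expectation is strictly more powerful than universal strategyproofness.
\end{abstract}

\section{Introduction}

A town that has to build a landfill would like to put it far from its residents.
If the site is chosen according to what the residents report, they may misreport in order to push it further away from themselves.
Paying them for honest answers is often not an option.
One therefore looks for a \emph{strategyproof} rule, under which lying never helps, and asks how much welfare such a rule must give up.
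This is the program of approximate mechanism design without money~\cite{PT13}, for which facility location is the standard test case (see~\cite{CFLLW21} for a survey and~\cite{Barak26} for recent progress on the role of randomization).

Cheng, Yu, and Zhang~\cite{CYZ13} introduced the version in which the facility is undesirable.
The utility of an agent is its distance from the facility, and the objective is the sum of the utilities.
For a segment, they gave a deterministic mechanism with approximation ratio $3$ and a randomized one with ratio $3/2$.
Deterministic mechanisms are well understood, and the ratio $3$ is optimal for them~\cite{IN12,FLSWZ20}.
The optimal randomized ratio has remained open.
Feigenbaum et al.~\cite{FLSWZ20} proved the lower bound $2/\sqrt3\approx1.155$.
A recent preprint of Chan, Lin, and Wang~\cite{CLW26} reports the upper bound $1.47359$ and the lower bound $105/88\approx1.193$.\footnote{We quote these two figures from memory and have not rechecked them. None of our proofs uses them.}

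There is a simple obstacle at $3/2$.
An optimal location is always an endpoint of the segment, so it is natural to randomize between the two endpoints, as the mechanism of~\cite{CYZ13} does.
However, all agents in the same half of the segment rank such lotteries in the same way.
A mechanism of this kind therefore cannot learn whether an agent is close to the midpoint or close to an end.
To obtain this information, it has to use interior locations, and every such use costs welfare.

Our main result is a strategyproof mechanism with approximation ratio $4/3$ (Theorem~\ref{thm:main}).
It is built from a one-parameter family of lotteries.
An agent who chooses from this family faces, up to a convex correction, a quadratic scoring rule: it can push the facility harder towards the far end, but only by accepting more probability on points close to moderate positions.
As a result, its preference over the parameter is single-peaked, and the peak reveals its position up to truncation.
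The mechanism sorts the agents, discards the leftmost and the rightmost quarter, and follows the choice of a random remaining agent.

Our second result shows that the choice among lotteries cannot be dispensed with.
A mechanism is \emph{universally} strategyproof if it is a distribution over deterministic strategyproof mechanisms.
We prove that every such mechanism has ratio at least $42/31>4/3$ (Theorem~\ref{thm:lower}), which separates the two standard notions of strategyproofness for this game.
We do not determine the optimal ratio for either notion.

The construction draws on several known ideas.
The strategyproofness of order statistics for single-peaked preferences is due to Moulin~\cite{Moulin80}.
The quadratic scoring rule is due to Brier~\cite{Brier50}, and viewing a scoring rule as a mixture of threshold decisions goes back to Schervish~\cite{Schervish89}.
Feige and Tennenholtz~\cite{FT10} used menus of lotteries to elicit cardinal utilities without payments.
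What is new here is a menu that is realizable by distances on a segment and wastes little welfare, together with its analysis.

Section~\ref{sec:prel} fixes the notation and recalls Moulin's technique.
In Section~\ref{sec:mech}, we construct the lotteries and the mechanism, and in Section~\ref{sec:analysis}, we bound its approximation ratio.
Section~\ref{sec:lower} contains the lower bound for universally strategyproof mechanisms.
Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prel}

For a real number $a$, we write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.
By translating and scaling, we assume that the segment is $I=[-1,1]$.
A \emph{profile} is a vector $z=(z_1,\dots,z_n)\in I^n$, and $z_{(1)}\le\dots\le z_{(n)}$ are its entries in sorted order.
A \emph{lottery} is a Borel probability measure on $I$.
The \emph{welfare} of a location $y\in I$ is
\[
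  \sw(y,z)=\frac1n\sum_{i=1}^n|y-z_i|,
\]
and the welfare of a lottery is the expectation of this quantity.
The factor $1/n$ has no effect on ratios.
Let $\OPT(z)=\max_{y\in I}\sw(y,z)$.

\begin{definition}[Strategyproofness]
A \emph{mechanism} $\mathcal M$ maps each profile to a lottery.
It is \emph{strategyproof} (in expectation) if
\[
  \E_{y\sim\mathcal M(z)}|y-z_i|\ \ge\ \E_{y\sim\mathcal M(z')}|y-z_i|
\]
for every agent $i$ and all profiles $z,z'$ that differ only in the $i$th entry.
It is \emph{deterministic} if it always outputs a single point.
It is \emph{universally strategyproof} if it draws a deterministic strategyproof mechanism from a distribution that does not depend on the profile and then runs it.
\end{definition}

As usual, the outcome is assumed to be jointly measurable in the profile and the random choices.
A mechanism has \emph{approximation ratio} $\rho$ if $\OPT(z)\le\rho\cdot\sw(\mathcal M(z),z)$ for every profile $z$.

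Let $m=\frac1n\sum_i z_i$ be the mean of the profile.
The function $\sw(\cdot,z)$ is convex, and its values at $-1$ and $1$ are $1+m$ and $1-m$.
This gives the following.

\begin{observation}\label{obs:opt}
For every profile $z$, we have $\OPT(z)=1+|m|$.
\end{observation}

\subsection{A technique for single-peaked preferences}

A real function on an interval $J$ is \emph{single-peaked with peak $s^*$} if it is nondecreasing to the left of $s^*$ and nonincreasing to the right of $s^*$.
Suppose that every agent has a single-peaked utility on $J$ and is asked for its peak.
Fix $k$, and select the $k$th smallest answer.
If an agent's peak is below the selected point, then no change of its answer can lower the selected point.
The situation is symmetric if its peak is above the selected point.
Hence the following holds.

\begin{lemma}[\cite{Moulin80}]\label{lem:moulin}
Under this rule, reporting the true peak maximizes the utility of each agent, whatever the other agents report.
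\end{lemma}

\section{A mechanism based on a single-peaked family of lotteries}\label{sec:mech}

Preferences over locations are not single-peaked in our game, so Lemma~\ref{lem:moulin} does not apply directly.
In this section, we replace the locations by a family of lotteries to which it does apply.
Throughout the paper, we set
\[
  T=\frac{8}{15},\qquad \clip(z)=\max\{-T,\min\{z,T\}\},\qquad w(t)=\frac{2t}{1-t}.
\]

\begin{definition}[The lotteries $L_s$]
For $0\le s\le T$, the measure $L_s$ consists of
\begin{enumerate}
  \item an atom of mass $\frac{1+s}{2}$ at $-1$,
  \item the density $\frac{t}{1-t}$ at the points $t\in[0,s]$, and
  \item an atom of mass $\frac{1+s}{2}+\ln(1-s)$ at $1$.
\end{enumerate}
The measure $L_{-s}$ is the image of $L_s$ under $y\mapsto-y$.
\end{definition}

Note that $L_0$ is uniform on $\{-1,1\}$, so the definition is consistent at $s=0$.
The truncation at $T$ keeps the third mass nonnegative.

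\begin{lemma}\label{lem:lottery}
For every $s\in[-T,T]$, the measure $L_s$ is a lottery.
\end{lemma}
\begin{proof}
We may assume $s\ge0$.
Since $\int_0^s\frac{t}{1-t}\,dt=-\ln(1-s)-s$, the total mass is $1$.
The mass at $1$ decreases in $s$, and for $s=T$ it equals $\frac{23}{30}-\ln\frac{15}{7}$.
This is positive, because the first five terms of the series for $\exp(23/30)$ already sum to more than $2.15>15/7$.
\end{proof}

Let $U(s,z)=\E_{y\sim L_s}|y-z|$ be the utility of an agent at $z$ for $L_s$.
By definition, $U(-s,-z)=U(s,z)$.
The next lemma shows that $U$ is a quadratic score plus a nonnegative correction.

\begin{lemma}\label{lem:utility}
For $0\le s\le T$ and $z\in I$,
\[
  U(s,z)=1+sz-\frac{s^2}{2}+\int_0^s w(t)\,(z-t)_+\,dt .
\]
In particular, $U(s,z)\ge1+sz-s^2/2$ for all $s\in[-T,T]$.
\end{lemma}
\begin{proof}
The mass of $L_s$ at $1$ equals $\frac{1-s}{2}-\int_0^s\frac{t}{1-t}\,dt$.
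Hence
\[
  U(s,z)=\frac{1+s}{2}(1+z)+\frac{1-s}{2}(1-z)+\int_0^s\frac{t}{1-t}\bigl(|z-t|-(1-z)\bigr)\,dt .
\]
The first two terms sum to $1+sz$.
Moreover, $|z-t|-(1-z)=2(z-t)_+-(1-t)$, which gives the formula.
The inequality for negative $s$ follows from $U(s,z)=U(-s,-z)$.
\end{proof}

\begin{lemma}\label{lem:peak}
For every $z\in I$, the function $U(\cdot,z)$ is single-peaked on $[-T,T]$ with peak $\clip(z)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:utility}, the derivative of the continuous function $U(\cdot,z)$ is $(z-s)+w(s)(z-s)_+$ for $s>0$, and it is $(z-s)-w(-s)(s-z)_+$ for $s<0$.
In both cases, it has the sign of $z-s$.
\end{proof}

\begin{algorithm}[t]
\caption{A strategyproof $4/3$-approximation mechanism.}\label{alg:main}
\KwIn{a reported profile $z\in I^n$}
Draw $P$ uniformly from the interval $(1/4,3/4)$\;
$Y\gets\clip(z_{(\lceil Pn\rceil)})$\;
Output a point drawn from $L_Y$\;
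\end{algorithm}

The mechanism is given in Algorithm~\ref{alg:main}.
Fix the value of $P$, and let $k=\lceil Pn\rceil$.
Since $\clip$ is nondecreasing, $Y$ is the $k$th smallest of the clipped reports.
By Lemma~\ref{lem:peak}, the clipped report of a truthful agent is its peak.
By Lemma~\ref{lem:moulin}, no other report gives this agent a larger value of $U(Y,z_i)$.
Averaging over $P$, we obtain the following theorem.

\begin{theorem}\label{thm:sp}
Algorithm~\ref{alg:main} is strategyproof.
\end{theorem}

\section{Analysis of the mechanism}\label{sec:analysis}

Fix a profile with mean $m$, and let $W$ be the expected welfare of Algorithm~\ref{alg:main} on it.
Let $X(p)=z_{(\lceil pn\rceil)}$ for $0<p\le1$.
Then $X$ is nondecreasing, $\int_0^1X(p)\,dp=m$, and $Y=\clip(X(P))$.
Reflecting the profile replaces $X(p)$ by $-X(1-p)$ for all but finitely many $p$, so it preserves $W$ and negates $m$.
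By Observation~\ref{obs:opt}, it therefore suffices to prove that
\[
  \Delta\coloneqq W-\tfrac34(1+m)
\]
is nonnegative for every profile.
We first bound $\Delta$ in terms of three parameters of the profile, and then we check the extreme values of one of them.

\subsection{Reduction to three parameters}

Let $x\in[-T,T]$ be the smallest value that $Y$ takes with positive probability, and let $\eta=\E[Y]$.
Define $\theta\in[0,1]$ by
\[
  \eta=\theta T+(1-\theta)x,
\]
where we take $\theta=1$ if $x=T$.
Since $Y\in[x,T]$, we have $\Pr[Y=T]\le\theta$, and
\begin{equation}\label{eq:chord}
  \E[g(Y)]\ge\theta g(T)+(1-\theta)g(x)\qquad\text{for every concave function $g$ on $[-T,T]$.}
\end{equation}
The third parameter measures how far the profile extends beyond $T$.
We set
\[
  \lambda(p)=\frac{(X(p)-T)_+}{1-T}\in[0,1],\qquad q=\int_0^1\lambda(p)\,dp .
\]
The set $\{p:X(p)>T\}$ has measure at least $q$, and if it is nonempty, it is an interval ending at $1$.
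Thus
\begin{equation}\label{eq:atom}
  \theta\ \ge\ \Pr[Y=T]\ \ge\ \min\{1,\,2q-\tfrac12\}.
\end{equation}

These parameters also bound the mean.
We have $X\le\clip(X)+(1-T)\lambda$.
The function $\clip(X)$ is at most $x$ on $(0,1/4]$, has integral $\eta/2$ on $(1/4,3/4)$, and is at most $T$ on $[3/4,1]$.
Hence
\begin{equation}\label{eq:mean}
  m\le M(q),\qquad\text{where}\quad M(r)\coloneqq\frac{x+T}{4}+\frac{\eta}{2}+(1-T)\,r .
\end{equation}

\begin{lemma}\label{lem:basic}
We have
\[
  \Delta\ \ge\ \frac14-\Bigl(\frac34-\eta\Bigr)m+\E\Bigl[-\frac{Y^2}{2}+q\,Y_+^2+\Bigl(\frac14-q\Bigr)_+\frac{Y_+^3}{3}\Bigr].
\]
The inequality remains true if $m$ is replaced by $M(q)$.
\end{lemma}
\begin{proof}
Let $A(t)=\int_0^1(X(p)-t)_+\,dp$.
Averaging Lemma~\ref{lem:utility} over the agents and over $Y$ gives
\[
  W\ \ge\ 1+\eta m-\frac{\E[Y^2]}{2}+\E\Bigl[\int_0^{Y_+}w(t)A(t)\,dt\Bigr].
\]
Let $y>0$ be a value of $Y$, and let $0\le t\le y$.
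We claim that
\[
  (X(p)-t)_+\ \ge\ \lambda(p)(1-t)+(1-\lambda(p))(y-t)
\]
whenever $X(p)>T$ or $p\ge3/4$.
If $X(p)>T$, this follows from $X(p)=\lambda(p)+(1-\lambda(p))T$ and $T\ge y$.
Otherwise $p\ge3/4$, so $X(p)\ge y$, and $\lambda(p)=0$.
For all other $p$, we have $\lambda(p)=0$.
Since $\int_{3/4}^1(1-\lambda(p))\,dp\ge(\frac14-q)_+$, integrating over $p$ yields
\[
  A(t)\ \ge\ q(1-t)+\bigl(\tfrac14-q\bigr)_+(y-t).
\]
Now $\int_0^yw(t)(1-t)\,dt=y^2$, and $\int_0^yw(t)(y-t)\,dt\ge y^3/3$ because $w(t)\ge2t$.
This proves the inequality.
The last statement follows from \eqref{eq:mean} and $\eta\le T<3/4$.
\end{proof}

Suppose that $q>3/4$.
Then $Y=T$ with probability one by~\eqref{eq:atom}, and the expectation in Lemma~\ref{lem:basic} is nonnegative.
Since $m\le1$, we get $\Delta\ge\frac14-\frac{13}{60}>0$.
From now on we assume $q\le3/4$.
In this case, \eqref{eq:atom} gives
\[
  q\le q^*\coloneqq\frac14+\frac{\theta}{2}.
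\]
We write $v=T-\eta\in[0,2T]$, so that $\frac34-\eta=\frac{13}{60}+v$, and we define
\[
  F(r)=\frac14-\Bigl(\frac34-\eta\Bigr)M(r)-\frac{(1-\theta)\,x_-^2}{2}+\Bigl(r-\frac12\Bigr)\gamma(r),
  \qquad
  \gamma(r)=\begin{cases}\theta T^2+(1-\theta)\,x_+^2&\text{if }r\le1/2,\\[2pt] T^2/2&\text{if }r>1/2.\end{cases}
\]
The following lemma eliminates the parameter $q$.

\begin{lemma}\label{lem:reduce}
If $1/4\le q\le q^*$, then $\Delta\ge\min\{F(1/4),F(q^*)\}$.
If $q\le1/4$, then $\Delta\ge F(1/4)-\bigl(\frac1{30}-\frac v6\bigr)_+$.
\end{lemma}
\begin{proof}
For $r\le1/2$, the function
\[
  y\ \mapsto\ -\frac{y^2}{2}+r\,y_+^2\ =\ -\frac{y_-^2}{2}+\Bigl(r-\frac12\Bigr)y_+^2
\]
is concave.
By~\eqref{eq:chord}, we obtain
\begin{equation}\label{eq:second}
  \E\Bigl[-\frac{Y^2}{2}+r\,Y_+^2\Bigr]\ \ge\ -\frac{(1-\theta)\,x_-^2}{2}+\Bigl(r-\frac12\Bigr)\gamma(r).
\end{equation}
Inequality~\eqref{eq:second} also holds for $r=q$ when $q>1/2$.
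Indeed, \eqref{eq:chord} still applies to $-y_-^2/2$, and $\E[Y_+^2]\ge T^2/2$ by~\eqref{eq:atom}.
Thus Lemma~\ref{lem:basic} gives $\Delta\ge F(q)$.
If $q^*\le1/2$, then $F$ is affine on $[1/4,q^*]$.
Otherwise $\theta>1/2$, so $F$ is continuous and piecewise affine, and its slope drops at its only breakpoint $1/2$.
In both cases, $F$ is concave on $[1/4,q^*]$, which proves the first statement.

Now let $q\le1/4$.
Lemma~\ref{lem:basic} gives $\Delta\ge f(q)$ for the affine function
\[
  f(r)=\frac14-\Bigl(\frac34-\eta\Bigr)M(r)+\E\Bigl[-\frac{Y^2}{2}+r\,Y_+^2+\Bigl(\frac14-r\Bigr)\frac{Y_+^3}{3}\Bigr].
\]
Hence $\Delta\ge\min\{f(0),f(1/4)\}$, and $f(1/4)\ge F(1/4)$ by~\eqref{eq:second}.
Let $g(y)=y_+^2/4-y_+^3/12$.
This function is convex on $[-T,T]$, with $g(-T)=0$ and $g(T)=\frac{592}{10125}<\frac{211}{3600}$.
Bounding it by its chord, we get
\[
  \E[g(Y)]\le\frac{211}{3600}\Bigl(1-\frac{15v}{16}\Bigr)\le\frac{211}{3600}-\frac{v}{20}.
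\]
Therefore
\[
  f(0)-f(1/4)=\frac{7}{60}\Bigl(\frac{13}{60}+v\Bigr)-\E[g(Y)]\ \ge\ -\frac1{30}+\frac v6,
\]
and the second statement follows.
\end{proof}

\subsection{The endpoint $r=1/4$}

The value $r=1/4$ corresponds to profiles in which only the discarded quarter lies at the right end.
Here there is enough room to absorb the error term of Lemma~\ref{lem:reduce}.

\begin{lemma}\label{lem:quarter}
We have $F(1/4)\ge\bigl(\frac1{30}-\frac v6\bigr)_+$.
\end{lemma}
\begin{proof}
Let $d=T-x$, so that $v=(1-\theta)d\le d\le2T$.
We have
\[
  M(1/4)=\frac{13}{20}-\frac d4-\frac v2
  \qquad\text{and}\qquad
  \theta T^2+(1-\theta)x^2=(T-v)^2+v(d-v).
\]
Substituting these into the definition of $F$ gives
\[
  F(1/4)=\psi(v)+\frac{13}{240}(d-v)-\frac{(1-\theta)\,x_-^2}{4},
  \qquad
  \psi(v)\coloneqq\frac{137}{3600}-\frac{53}{240}v+\frac{v^2}{2}.
\]
Since $x_-=(d-T)_+\le d/2$, the subtracted term is at most $v\,x_-/8$.

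Suppose that $v\le13/30$.
Then $v/8\le13/240$, and $x_-\le d-v$ because $v<T$.
Hence $F(1/4)\ge\psi(v)$.
The two quadratics
\[
  \psi(v)\qquad\text{and}\qquad\psi(v)-\frac1{30}+\frac v6=\frac{17}{3600}-\frac{13}{240}v+\frac{v^2}{2}
\]
have discriminants $(2809-4384)/240^2$ and $(169-544)/240^2$.
Both are therefore positive, as required.

Suppose that $v>13/30$.
Then the claimed bound is $0$.
Since $x_-\le T$, we have $F(1/4)\ge\psi(v)-v/15$.
The right-hand side equals $53/7200$ at $v=13/30$ and is increasing for larger $v$.
\end{proof}

\subsection{The endpoint $r=q^*$}

The value $r=q^*$ corresponds to profiles with a fraction $q^*$ of the agents at $1$ and all other agents at $x$.
These profiles determine our choice of constants.

\begin{lemma}\label{lem:twopoint}
We have $F(q^*)\ge0$.
\end{lemma}
\begin{proof}
Let $h=q^*-1/2\in[-1/4,1/4]$.
Then
\[
  \theta=\frac12+2h,\qquad \eta=\frac{T+x}{2}+2h(T-x),\qquad M(q^*)=\frac{1+x}{2}+h(1-x),
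\]
and expanding the definition of $F$ gives
\begin{equation}\label{eq:F}
  F(q^*)=\frac{1+x+30x^2}{120}+\frac{3+31x-90x^2}{60}\,h+2(T-x)(1-x)\,h^2-\Bigl(\frac14-h\Bigr)x_-^2+h\,\gamma(q^*).
\end{equation}
We distinguish three cases.

\smallskip\noindent
\emph{Case 1: $x\le0$.}
Let $t=-x\in[0,T]$.
Here $\gamma(q^*)=T^2/2+2hT^2$ if $h\le0$, and $\gamma(q^*)=T^2/2$ if $h>0$.
Thus $F(q^*)=c_0+c_1h+c_2h^2$, where
\[
  c_0=\frac{1-t}{120},\qquad c_1=\frac{173-465t-450t^2}{900},\qquad
  c_2=2(T+t)(1+t)+\begin{cases}2T^2&\text{if }h\le0,\\0&\text{if }h>0.\end{cases}
\]
Since $c_0,c_2>0$, there is nothing to prove if $c_1h\ge0$.
In the two remaining situations, we show that $c_1^2\le4c_0c_2$.

If $h<0<c_1$, then $t<1/3$ and $c_1<1/5$.
Hence
\[
  4c_0c_2=\frac{2(T+t)(1-t^2)+2T^2(1-t)}{30}\ \ge\ \frac{2T\cdot\frac89+2T^2\cdot\frac23}{30}=\frac{448}{10125}>\frac1{25}>c_1^2 .
\]

If $c_1<0<h$, then $t>0$.
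As a function of $t$, the quantity $-c_1$ is convex, is negative at $0$, and equals $203/900$ at $T$.
Thus $0<-c_1\le\frac{203}{900}\cdot\frac tT$.
On the other hand, $4c_0c_2=(T+t)(1-t^2)/15$.
This equals $41216/900^2$ at $t=T$, and $4c_0c_2/t^2$ is decreasing on $(0,T]$.
Since $203^2=41209$, we obtain
\[
  4c_0c_2\ \ge\ \frac{41216}{900^2}\cdot\frac{t^2}{T^2}\ >\ c_1^2 .
\]

\smallskip\noindent
\emph{Case 2: $x\ge0$ and $h>0$.}
Here $\gamma(q^*)=T^2/2$, so the coefficient of $h$ in~\eqref{eq:F} is $(173+465x-1350x^2)/900$.
It is concave in $x$ and equals $173/900$ at $0$ and $37/900$ at $T$, so it is positive.
The constant term and the coefficient of $h^2$ are nonnegative as well.

\smallskip\noindent
\emph{Case 3: $x\ge0$ and $h\le0$.}
Let $k=-h\in[0,1/4]$.
Here $\gamma(q^*)=(T^2+x^2)/2-2k(T^2-x^2)$, and~\eqref{eq:F} becomes
\begin{align*}
  F(q^*)&=\frac{1+x+30x^2}{120}-\frac{173+465x-900x^2}{900}\,k+\frac{46}{15}(T-x)\,k^2\\
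  &=\Bigl(\frac14+k\Bigr)\Bigl(x-\frac{4k}{3}+\frac1{60}\Bigr)^2+kx\Bigl(\frac7{60}-\frac{2k}{5}\Bigr)
    +\frac{16}{9}\Bigl(k-\frac1{10}\Bigr)^2\Bigl(\frac14-k\Bigr)\\
  &\qquad+\Bigl(\frac{11}{2880}-\frac{269}{3600}\,k+\frac{98}{225}\,k^2\Bigr).
\end{align*}
The first three terms of the last expression are nonnegative for $x\ge0$ and $0\le k\le1/4$.
The fourth is a quadratic with discriminant $(72361-86240)/3600^2<0$, so it is positive.
\end{proof}

Lemmas~\ref{lem:reduce}, \ref{lem:quarter}, and~\ref{lem:twopoint} show that $\Delta\ge0$ for every profile.
Together with Theorem~\ref{thm:sp}, this proves our main result.

\begin{theorem}\label{thm:main}
For every number of agents, Algorithm~\ref{alg:main} is a strategyproof mechanism for the obnoxious facility location game on a segment with approximation ratio $4/3$.
\end{theorem}

The analysis loses very little.
With $21$ agents at $1$ and $29$ agents at $2/25$, the optimum is $1.4664$ and the mechanism obtains about $1.1012$, so its ratio exceeds $1.33$.

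\section{A lower bound when requiring universal strategyproofness}\label{sec:lower}

Algorithm~\ref{alg:main} relies on the agents comparing lotteries by expected distance.
In this section, we show that no mechanism that is strategyproof for every outcome of its random choices can match it.
By Yao's principle~\cite{Yao77}, it is enough to give a distribution over profiles on which every deterministic strategyproof mechanism performs poorly.

Let $n$ be even, and fix a deterministic strategyproof mechanism.
We write $\langle y,y'\rangle$ for the profile in which the first $n/2$ agents are at $y$ and the others are at $y'$, and $\phi(y,y')$ for the output on this profile.
Suppose that the agents of one block switch from their true position to a common false report, one at a time.
No single switch increases the distance of the output from their true position.
Hence the whole block cannot gain by such a deviation (this observation also appears in~\cite{LSWZ10}).

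For $0\le x\le2/5$, we consider the profiles $\langle-x,1\rangle$ and $\langle-1,x\rangle$.
Both have optimum $(3-x)/2$.
We define
\[
  a(x)=\bigl(-x-\phi(-x,1)\bigr)_+\qquad\text{and}\qquad b(x)=\bigl(\phi(-1,x)-x\bigr)_+ .
\]
Then $a(x),b(x)\in[0,1-x]$, and the welfare of the mechanism on the two profiles is $\frac{1+x}{2}+a(x)$ and $\frac{1+x}{2}+b(x)$, respectively.
The next lemma shows that $a$ and $b$ cannot both be large.

\begin{lemma}\label{lem:exclusive}
Let $x,x'\in[0,2/5]$ with $a(x)>0$ and $b(x')>0$.
Then $a(x)\le1-x-2x'$ or $b(x')\le1-x'-2x$.
\end{lemma}
\begin{proof}
Let $y=\phi(-x,x')$.
The second block does not gain by reporting $1$, and the first block does not gain by reporting $-1$.
Therefore
\[
  |y-x'|\ge x+x'+a(x)\qquad\text{and}\qquad|y+x|\ge x+x'+b(x').
\]
In particular, $y\notin[-x,x']$.
If $y>x'$, then $1\ge y\ge x+2x'+a(x)$.
If $y<-x$, then $-1\le y\le-2x-x'-b(x')$.
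\end{proof}

We turn this into a bound on the average of $a+b$ by comparing areas.

\begin{lemma}\label{lem:area}
We have $\int_0^{2/5}(a(x)+b(x))\,dx\le26/75$.
\end{lemma}
\begin{proof}
Consider the following subsets of the $(x,x')$-plane:
\begin{align*}
  R_a&=\{0\le x\le\tfrac25,\ x'\ge0,\ x+2x'<1\}, & E_a&=\{(x,x')\in R_a:\ 1-x-2x'<a(x)\},\\
  R_b&=\{0\le x'\le\tfrac25,\ x\ge0,\ x'+2x<1\}, & E_b&=\{(x,x')\in R_b:\ 1-x'-2x<b(x')\}.
\end{align*}
For fixed $x$, the slice of $E_a$ has length $a(x)/2$.
Thus $E_a$ has area $\frac12\int_0^{2/5}a$, and similarly $E_b$ has area $\frac12\int_0^{2/5}b$.
By Lemma~\ref{lem:exclusive}, these two sets are disjoint.

Each of $R_a$ and $R_b$ has area $4/25$.
Up to its boundary, $R_a\cap R_b$ is the polygon with vertices $(0,0)$, $(\frac25,0)$, $(\frac25,\frac15)$, $(\frac13,\frac13)$, $(\frac15,\frac25)$, and $(0,\frac25)$, which has area $11/75$.
Hence $E_a\cup E_b$ has area at most $\frac8{25}-\frac{11}{75}=\frac{13}{75}$.
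\end{proof}

Now draw $x$ uniformly from $[0,2/5]$, and choose one of $\langle-x,1\rangle$ and $\langle-1,x\rangle$ with equal probability.
The expected optimum is $7/5$.
By Lemma~\ref{lem:area}, the expected welfare of every deterministic strategyproof mechanism is at most
\[
  \frac35+\frac12\cdot\frac52\cdot\frac{26}{75}=\frac{31}{30}.
\]
The same bound holds for every distribution over such mechanisms.
Since $\frac75\big/\frac{31}{30}=\frac{42}{31}$, we obtain the following theorem.

\begin{theorem}\label{thm:lower}
For every even number of agents, every universally strategyproof mechanism for the obnoxious facility location game on a segment has approximation ratio at least $42/31$.
\end{theorem}

As $42/31>4/3$, Theorems~\ref{thm:main} and~\ref{thm:lower} give a separation.

\begin{corollary}
For every even number of agents, and in particular for two agents, strategyproofness in expectation permits a strictly better approximation ratio than universal strategyproofness.
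\end{corollary}

\section{Conclusion}\label{sec:concl}

We have shown that the sum of the distances to an obnoxious facility on a segment can be approximated within $4/3$ by a strategyproof mechanism, and that no universally strategyproof mechanism achieves this ratio for all $n$.
The mechanism applies a random order statistic to a family of lotteries over which the preferences are single-peaked.

The optimal ratio for strategyproofness in expectation is still open.
We have not improved the known lower bounds for it, and we have no reason to believe that $4/3$ is the answer, since other families of lotteries or other distributions of the order statistic may do slightly better.
Our mechanism is not claimed to be group strategyproof, and it is natural to ask what ratio is possible under that requirement.
Another question is whether similar families of lotteries exist on trees or in convex subsets of Euclidean space.

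\end{document}
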